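\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\FF{\mathbb F}
\def\ft{\mathfrak t}\def\fz{\mathfrak z}\def\fg{\mathfrak g}
\def\fl{\mathfrak l}\def\fe{\mathfrak e}\def\ff{\mathfrak f}
\def\cO{\mathcal O}\def\cF{\mathcal F}\def\cB{\mathcal B}
\def\G{\Gamma}\def\D{\Delta}

\begin{document}
\title{Series of unipotent characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landsberg, Manivel and Westbury noticed that the degrees of the unipotent
characters attached to a series of nilpotent orbits in $\fe_6,\fe_7,\fe_8$ can be
written uniformly in the parameter $a=2,4,8$, and they asked why. We show that the
uniformity is already present in the modules of covariants of the Weyl groups. These
degenerate to free modules whose bases are indexed independently of $a$, with degrees
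affine in $a$ up to a common shift. For families with one element this yields a hook
length formula with affine hook lengths. We also list closed formulas for all the unipotent
characters of the families involved, and prove that no series has a uniform formula
that includes $\ff_4$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
This paper concerns unipotent characters along the last row of Freudenthal's magic
square. A nilpotent orbit of $\ff_4$ generates orbits $\cO_a$ in
$\ff_4,\fe_6,\fe_7,\fe_8$, where $a=1,2,4,8$. Landsberg, Manivel and Westbury
\cite{LMW} proved that $\dim\cO_a$ is affine in $a$. For fourteen of the fifteen
nonzero series they found a further regularity in the tables of \cite{Ca}. When
$a\ge2$, the degree of the unipotent character attached to $\cO_a$ is, up to a
constant and a power of $q$, a product of factors $(q^{\ell(a)}-1)^{\pm1}$ with $\ell$
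affine. (The exception is $2A_2$, whose family grows in $\fe_8$.) They asked for an
explanation, and they asked what happens at $a=1$. For the same fourteen series we
show the following.
\begin{itemize}
\item The degrees come from a single bigraded vector space for each series of Weyl
group representations, the parameter $a$ only weighting the two gradings
(Theorem \ref{A}).
\item When the family has one element, the number of $\FF_q$-points of $\cO_a$ divided
by the degree is a power of $q$ times a product of $r$ factors $q^{\ell(a)}-1$, with
no denominators. Here $r$ is the rank of the Bala--Carter label (Theorem \ref{B}).
\item Formulas without denominators exist for all $23$ series of unipotent characters
in these families, including those outside the principal series
(Proposition \ref{list}).
\item The restriction $a\ge 2$ cannot be removed for any of the fifteen series
(Proposition \ref{f4}).
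\end{itemize}
The first two statements are deduced from standard data on orbits and families,
without using the degree polynomials of $E_7$ and $E_8$. The last two use the tables.
One point remains open. For the three families with more than one element, we do not
prove that the two-variable series of Theorem \ref{A} are the expansions of the
products in Proposition \ref{list}; we only know that they agree for $a=2,4,8$.

The idea is to expand covariants along the fixed space of a parabolic subgroup. We
show that their leading terms are constrained only in codimension one. Everything then
depends on numbers of hyperplanes, and these are affine in $a$.

The expansion we use is the restriction of Bezrukavnikov and Etingof \cite{BE}. The
polynomials $\D$ of \S2.3 are modelled on those of Haiman \cite{Ha} and Ginzburg
\cite{Gi}, and our operators imitate Haiman's coordinates on the Hilbert scheme. For a
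single Weyl group, product formulas for fake degrees are known to come from smooth
points of Calogero--Moser spaces \cite{Go,Be}. Those results do not compare the groups
of a series.

\subsection{Series of families}
For a reflection group $W$ with degrees $d_i$, put $|W|_q=\prod(1-q^{d_i})$. Let $W$
be a Weyl group acting on $\ft\simeq\ft^*$, and let $S=\CC[\ft]$. For an irreducible
representation $V$, put $V^\vee=V\otimes{\rm sgn}$, and let $b(V)$ be the least degree
in which $V$ occurs in $S$. The module of covariants
$$M(V)=(S\otimes V)^W$$
has Hilbert series $f_V(q)/|W|_q$, where $f_V$ is the fake degree. The degree of a
unipotent character is a linear combination of the $f_V$, with $V$ in its family. The
coefficients are entries of Lusztig's Fourier matrix, and depend only on the labels
within the family \cite[Chapter 4]{Lu}. We normalize the Springer correspondence so
that the regular orbit gives the trivial representation.

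For $a=2,4,8$, let $W_a$ be the Weyl group of $\fe_6,\fe_7,\fe_8$, and put $k=a/2$. The
fourteen series of orbits give ten series of families $\cF_a$. The following data are
in \cite[Chapter 13]{Ca} and \cite[Chapters 4 and 8]{Lu}.

{\small
$$\begin{array}{r|l|ccr|rcr|lr}
&\text{orbits}&W'&V'_\circ&m&b&N_8&h&\cO^+&b^+\\ \hline
1&A_1&A_1&1&1&91&E_7&18&2A_1&74\\
2&2A_1&2A_1&1&2&74&B_6&12&A_2&63\\
3&A_2{+}2A_1&A_2{+}2A_1&1&5&47&B_3A_1&6&2A_2&42\\
4&A_3&A_3&1&6&46&B_5&10&D_4(a_1)&37\\
5&D_4&D_4&1&12&36&F_4&12&D_5(a_1)&25\\
6&D_5&D_5&1&20&20&B_3&6&D_6(a_1)&15\\
7&E_6&E_6&1&36&12&G_2&6&E_8(b_5)&7\\
8&A_2,\ 3A_1&D_4&\phi_{8,3}&3&63&F_4&12&A_2{+}A_1&52\\
9&D_4(a_1),\ A_3{+}A_1,\ 2A_2{+}A_1&E_6&\phi_{80,7}&7&37&G_2&6&D_4(a_1){+}A_1&32\\
10&E_6(a_3),\ A_5&E_6&\phi_{30,3}&15&21&G_2&6&E_8(a_7)&16
\end{array}$$}

Here $W'$ is the Weyl group of a Levi subalgebra $\fl\subset\fe_6$. The first orbit in
each row is special, and contains an element $e\in\fl$ whose Springer representation
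for $W'$ is $V'_\circ$. We put $b'=b(V'_\circ)$ and $m=b(V'^\vee_\circ)$. If $\cF'$ is
the family of $V'_\circ$, truncated induction gives a bijection
$$\cF'\to\cF_a,\qquad V'\mapsto V_a=\bigl(J_{W'}^{W_a}V'^\vee\bigr)^\vee,$$
which preserves labels. In particular $V'$ occurs exactly once in $V_a$.

The group $N_a=N_{W_a}(W')/W'$ acts as a reflection group on the fixed space $\fz_a$ of
$W'$. Let $b_a$ be the dimension of the Springer fiber of $e$, and let $\nu_a$ be the
number of positive roots orthogonal to those of $\fl$. The last five columns refer to
$\fe_8$. There $b=b_8$, and $h$ is the largest degree of $N_8$. The orbit $\cO^+$
contains $e$ in its closure, and its Springer representation $V^+$ satisfies
\begin{equation}\label{plus}
b(V^+)=b^+=b+1-h,\qquad b(V^{+\vee})=m+1.
\end{equation}

\begin{theorem}\label{A}
Fix one of the ten series and $V'\in\cF'$. There is a collection of affine functions
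$\delta_i\in\ZZ+\ZZ k$, independent of $a$, with the following property. For
$a=2,4,8$, the space $M(V_a)$ has a filtration whose associated graded is a free
$\CC[\fz_a]^{N_a}$-module, with a basis of degrees $\nu_a+\delta_i(k)$. Thus
$$f_{V_a}(q)=q^{\nu_a}\,\frac{|W_a|_q}{|N_a|_q}\,F_{V'}(q,q^{a/2})$$
for one formal series $F_{V'}$ with non-negative integer coefficients. The degrees of
all the unipotent characters of $\cF_a$ are given by the same formula, with the
$F_{V'}$ replaced by their Fourier transforms.
\end{theorem}

\begin{theorem}\label{B}
In series $1$--$7$, let $r$ be the rank of $W'$. There are
$\ell_1,\dots,\ell_r\in\ZZ+\ZZ k$ such that, for $a=2,4,8$, the unipotent character of
$\cF_a$ has degree
$$q^{b_a}\,\frac{|W_a|_q}{|N_a|_q}\,\prod_{i=1}^r\frac1{1-q^{\ell_i(k)}}.$$
\end{theorem}

Up to sign and a power of $q$, the factor $|W_a|_q/|N_a|_q$ is the number of
$\FF_q$-points of the orbit with Bala--Carter label $W'$.

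\section{Covariants along a stratum}

Fix a series and $V'\in\cF'$. In this section $W$ is any parabolic subgroup of
$W(E_8)$ containing $W'$, and $G$ is the corresponding Levi subgroup. The root systems
of $W'\subset W$ are $\Sigma'\subset\Sigma$. We put $V=(J_{W'}^WV'^\vee)^\vee$. By
transitivity of $J$, this is the irreducible constituent of $V_8|_W$ that contains $V'$.

Write $\ft=\ft'\oplus\fz$, where $\ft'$ is spanned by $\Sigma'$, and write $x=(x',z)$
accordingly. Put $N=N_W(W')/W'$ and $B=\CC[\fz]^N$. The fixed space of $W$ contributes
only a polynomial tensor factor below, so we add or remove it freely.

\subsection{Leading terms}
Let $\fz^\circ\subset\fz$ be the set of points with stabilizer $W'$, and let
$\hat S=\CC[\fz^\circ][[x']]$. Fix a transcendental number $c$. We compare the flat
Knizhnik--Zamolodchikov connection on $V$,
$$\nabla=d-c\sum_{\alpha\in\Sigma^+}s_\alpha\,d\log\alpha,$$
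with the connection $\nabla'$ obtained from it on replacing $d\log\alpha$ by
$d\log\alpha(z)$ for all $\alpha\notin\Sigma'$.

Let $\epsilon$ be the Euler field of $\ft'$, and let
$\kappa=\sum_{\alpha\in\Sigma'^+}s_\alpha$. The operator $n-c\,{\rm ad}\,\kappa$ is
invertible for $n>0$. Hence there is a unique $T\in\hat S\otimes{\rm End}\,V$ with
$$T|_{x'=0}=1,\qquad T\nabla_\epsilon T^{-1}=\epsilon-c\kappa.$$
The form $\eta=T\nabla T^{-1}-\nabla'$ is a sum of terms of positive weight for
$\epsilon$. Flatness gives $L_\epsilon\eta=c[\kappa,\eta]$, so $\eta=0$. By uniqueness,
$T$ is homogeneous of degree zero and equivariant under $N_W(W')$. Composing $T$ with
the projection onto $V'$ gives a map
$$\pi:S\otimes V\to\hat S\otimes V'.$$

The rational Cherednik algebra \cite{EG} acts on $S\otimes V$. An element $y\in\ft$
acts by the Dunkl operator
$\nabla_y+c\sum_{\Sigma^+}\alpha(y)\alpha^{-1}\sigma_\alpha$, where $\sigma_\alpha$ is
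the diagonal action of $s_\alpha$. This module is simple, because a singular vector of
degree $n>0$ would force $n\in c\ZZ$. Since $T\nabla=\nabla'T$, we have
\begin{equation}\label{dunkl}
\pi(yf)=\bar y\,\pi(f)+c\sum_{\alpha\in\Sigma^+\setminus\Sigma'}
\frac{\alpha(y)}{\alpha}\,\pi(\sigma_\alpha f).
\end{equation}
For $y\in\ft'$, $\bar y$ is the Dunkl operator of $(W',V')$. For $y\in\fz$, it is
$\partial_y$ plus a function of $z$.

By \eqref{dunkl}, the $f$ such that $\pi(wf)=0$ for all $w\in W$ form a proper
submodule, which must vanish. So $\pi$ is injective on $M(V)$, and also on the space
$M^-(V)\simeq M(V^\vee)$ of anti-invariants.

We define the \emph{order} of $f$ as the order of $\pi(f)$ in $x'$. Let $M_j$ be the
degree $j$ part of $M(V')=(\CC[\ft']\otimes V')^{W'}$. Taking the term of degree $j$ in
$x'$ of $\pi(f)$, for the $f\in M(V)$ of order at least $j$, we obtain a finitely
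generated graded $S^W$-module
$$\G_j=\G_j(W)\subset\bigl(M_j\otimes\CC[\fz^\circ]\bigr)^N.$$
The space $\G=\bigoplus\G_j$ is the associated graded of Theorem \ref{A}. It has the
same Hilbert series as $M(V)$.

\subsection{Localization}

\begin{proposition}\label{loc}
Let $z_0\in\fz$ have stabilizer $W''$ in $W$, and let $A$ be the common completion of
$S^W$ and $S^{W''}$ at $z_0$. There is a unit $u$ of the completed local ring of $\fz$
at $z_0$ such that $A\,\G_j(W'')=u\,A\,\G_j(W)$ for all $j$.
\end{proposition}

\begin{proof}
Let $V''$ be the constituent of $V|_{W''}$ that contains $V'$. Let $T_1$ and $T_2$ be
the gauge transformations for the pairs $(W,W'')$ and $(W'',W')$. Then $T_1$ is an
automorphism of $A\otimes M(V)=(\hat S_{z_0}\otimes V)^{W''}$, where $\hat S_{z_0}$ is
the completion of $S$ at $z_0$. Uniqueness gives $T_2T_1=T_1|_{x'=0}\,T$. The operator
$T_1|_{x'=0}$ commutes with $W'$, so it acts on $V'$ by a unit $u$. Hence $u\pi$ is the
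composite of $T_1$, the projection onto $V''$, and the map $\pi$ of $W''$.

The elements of order at least $j$ form the kernel of an $S^W$-linear map. After the
flat base change to $A$, this kernel is defined by one condition at each point
$w^{-1}z_0$ of $Wz_0\cap\fz$. Transported to $z_0$, that condition is the order
condition for the pair $(wW'w^{-1},wV')$. If $wW'w^{-1}$ is conjugate to $W'$ in $W''$,
then by equivariance it is the condition for $(W',V')$. It remains to see that
otherwise $wV'$ lies in a constituent other than $V''$. The condition then bears on
another summand, and does not affect the leading terms at $z_0$.

If $W'$ has type $D_4$ or $E_6$, all parabolic subgroups of that type in $W''$ are
conjugate. In the other cases $V'$ is trivial and $e$ is regular in $\fl$. By the
Bala--Carter theorem, it is enough to show that the Springer correspondence attaches
$V''$ to the orbit $G''e$, where $G''$ is the Levi subgroup of $W''$; the same argument
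applies to each $wV'$.

Say $V''$ is attached to $G''e''$. The total cohomology of Springer fibers is
compatible with induction from Levi subgroups \cite{Lu2}. Applied to
$V''\subset{\rm Ind}\,V'$, this gives $e\in\overline{G''e''}$. Applied to
$V\subset{\rm Ind}\,V''$, it gives $e''\in\overline{Ge}$. (We may take $G=E_8$ here, so
that $V$ is the Springer representation of $e$.) Thus $e''\in Ge$. Every $G''$-orbit in
$Ge\cap\fg''$ is open, since $[\fg,x]\cap\fg''=[\fg'',x]$ for $x\in\fg''$. Therefore
$G''e''=G''e$.
\end{proof}

Taking $z_0\in\fz^\circ$, we see that $\G_j$ spans $M_j\otimes\CC(\fz)$.

\subsection{Anti-invariant operators}
Suppose that a representation occurs in $S$ with basis $p_i$, and that its sign twist
occurs with the dual basis $r_i$. Then $\sum p_i(x)r_i(y)$ is an anti-invariant
polynomial on $\ft\oplus\ft$. The lowest occurrences of $V'_\circ$ and $V'^\vee_\circ$,
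which have multiplicity one, give in this way a $W'$-anti-invariant $\D'(x',y')$ of
bidegree $(b',m)$.

\begin{lemma}\label{H}
Up to a scalar, $\D'$ is the only $W'$-anti-invariant on $\ft'\oplus\ft'$ of bidegree
$(i,j)$ with $i\le b'$ and $j\le m+1$.
\end{lemma}

\begin{proof}
In series 1--7 we have $b'=0$, and $\D'$ is the product of the positive roots, in the
variable $y'$. The claim holds because $\ft'$ has no linear invariant. In series 8--10,
the character lists of $D_4$ and $E_6$ show that $V'_\circ$ is the only $\chi$ with
$b(\chi)\le b'$ and $b(\chi^\vee)\le m+1$. Moreover $V'^\vee_\circ$ does not occur in
degree $m+1$. This follows from parity for $D_4$, and from \cite{BL} for $E_6$.
\end{proof}

Let $\theta(x,y)$ be a $W$-anti-invariant of degree $m$ or $m+1$ in $y=(y',y'')$. By
the lemma, its terms of degree at most $b'$ in $x'$ add up to
$$\D'(x',y')\,\phi_\theta(z,y''),$$
where $\phi_\theta$ has degree $0$ or $1$ in $y''$ respectively.

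For the rest of this subsection, assume that the Springer representation $V_\circ$ of
$Ge$ is the special member of the family of $V$. This holds for $E_8$ and for the
smaller groups to which we apply the results. Put $b=b(V_\circ)$, and let $\D$ be the
anti-invariant of bidegree $(b,m)$ given by $V_\circ$ and $V_\circ^\vee$.

\begin{lemma}\label{springer}
{\rm(i)} Let $\theta=\sum p_i(x)r_i(y)$ have degree $m$ or $m+1$ in $y$. Suppose the
$p_i$ span the lowest occurrence of the Springer representation of an orbit whose
closure contains $e$. Then $\phi_\theta\ne0$. In particular $\phi_\D\neq0$.

{\rm(ii)} If $W=W(E_8)$, every element of $B\phi_\D$ is of the form $\phi_\theta$.
\end{lemma}

\begin{proof}
The ring $S$ is the $G$-equivariant cohomology of the Springer resolution. By
\cite{BM}, the multiplicity space in $S$ of the Springer representation of $\cO$ is
$IH_G^*(\overline\cO)$, up to a shift. Springer fibers have no odd cohomology \cite{DLP}.

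(i) The class of degree zero in $IH^*_G(\overline\cO)$ is nonzero in every stalk. So the
$p_i$ restrict nontrivially to the Springer fiber $\cB_e$. Let $Z$ be the torus with
Lie algebra $\fz$. The $\CC[\fz]$-module $H_Z^*(\cB_e)$ is free, so it embeds in
$H_Z^*(\cB_e^Z)$. The fixed locus is a disjoint union of copies of the Springer fiber
$\cB'_e$ of $\fl$. On each copy, the restriction map
$$S\to H^*(\cB'_e)\otimes\CC[\fz]$$
is the natural one composed with an element of $W$. Since $\dim\cB'_e=b'$, some $p_i$
has a term of degree at most $b'$ in $x'$. So does $\theta$.

(ii) Let $K$ be the centralizer of $e$. By parity,
$IH_G^*(\overline{Ge})\to H_G^*(Ge)=H_K^*$ is onto. Let $\D=\sum p_ir_i$ and
$g\in H_K^*$. There is then a copy $(\tilde p_i)$ of $V_\circ$ in $S$ with
$\tilde p_i=gp_i$ in $H^*_K(\cB_e)$. Put $\theta=\sum\tilde p_ir_i$ and restrict to
$H^*(\cB'_e)\otimes\CC[\fz]$, where $\D'$ has nonzero image. We get
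$\phi_\theta=g|_\fz\,\phi_\D$.

Finally $H_K^*\to B$ is onto. When $e$ is distinguished in $\fl$, this is Chevalley's
theorem. In series 8 and 9 the reductive part of $K$ is $E_6\rtimes\ZZ_2$ or
${\rm Spin}_8\rtimes S_3$. The map is then the restriction of invariants to $\ff_4$ or
$\fg_2$, which is surjective.
\end{proof}

Let $\hat\theta:M^-(V)\to M(V)$ be the operator obtained from $\theta$ by writing the
$x$'s on the left and letting the $y$'s act as Dunkl operators. By \eqref{dunkl} and
induction on the degree in $y$,
$$\pi(\hat\theta f)=\tilde\theta(x,\bar y)\,\pi(f),$$
where $\tilde\theta\in\hat S[y]$ is $\theta$ plus terms of lower degree in $y$. No group
elements remain in this formula, since they can be moved to the right, where they act by
signs. After averaging, $\tilde\theta$ is $W'$-anti-invariant.

A term of bidegree $(i,j)$ in $(x',y')$ changes the order by $i-j$. By Lemma \ref{H},
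the least possible change is $b'-m$. The terms that achieve it are
\begin{equation}\label{lead}
\phi_\theta(z)\,\hat\D'\qquad\text{or}\qquad
\bigl(\phi_\theta(z,\partial_z)+\psi(z)\bigr)\hat\D'+\hat\tau,
\end{equation}
according as $\theta$ has degree $m$ or $m+1$ in $y$. Here $\psi\in\CC[\fz^\circ]$, and
$\tau$ is an anti-invariant of bidegree $(b'+1,m+1)$ in $(x',y')$ with coefficients in
$\CC[\fz^\circ]$.

\begin{proposition}\label{bij}
The maps $\hat\D':M^-(V')\to M(V')$ and $\hat\D:M^-(V)\to M(V)$ are bijective, and
$\hat\D$ changes the order of every nonzero element by exactly $b'-m$.
\end{proposition}

\begin{proof}
Fake degrees are palindromic outside the exceptional families of $E_7$ and $E_8$, which
do not occur here. Precisely, $f_{V^\vee}=q^{m-b}f_V$ \cite{BL,Op}, and similarly for
$V'$. So it suffices to prove injectivity. By \eqref{lead} and Lemma
\ref{springer}(i), the assertions about $\hat\D$ follow from that about $\hat\D'$.

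On each graded piece, the determinant of $\hat\D'$ is a polynomial in $c$, which we may
take to have rational coefficients. We must show that it is nonzero.

\emph{Series 1--7.} At $c=0$, the map $\hat\D'$ is adjoint to multiplication by the
product of the positive roots. This is a bijection from invariants to anti-invariants.

\emph{Series 8 and 9.} We look at the top coefficient in $c$, that is, at the Cherednik
algebra of $W'$ at $t=0$. By the Satake isomorphism \cite[Theorem 3.1]{EG}, the
invariant element $\hat\D'^2$ acts on anti-invariants as a central element of degree
zero. It therefore acts on $M^-(V')$ by a scalar, which depends only on the
Calogero--Moser family of $V'$.

The cuspidal families of $D_4$ and $E_6$ each lie in a single Calogero--Moser family
\cite[Theorem 1.1]{Ci}. They exhaust it, since $\kappa$ is constant on Calogero--Moser
families and vanishes on no other representation. So it is enough to treat
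$V'=V'_\circ\simeq V'^\vee_\circ$.

We use an argument on minimal $b$-invariants from \cite{BR}. Let $v_+$ and $v_-$ be the
invariant and the anti-invariant of degree $m$ in the baby Verma module of $V'_\circ$.
Every composition factor other than the head is generated in positive degree by some
$\chi\in\cF'$, and $b(\chi),b(\chi^\vee)\ge m$. Hence $v_\pm$ survives in the head, and
some polynomial of degree $m$ in $y'$ does not kill it. By equivariance, this
polynomial can be taken in the unique copy of $V'_\circ$ in that degree. Thus
$\hat\D'v_\pm$ is a nonzero multiple of $v_\mp$, and the scalar is nonzero.

\emph{Series 10.} Apply what we have proved to series 8 with $W=W(E_6)$. Then $\hat\D$
is bijective for the family of $\phi_{30,15}$, for every transcendental $c$. Take
adjoints for the contravariant form, which exchanges $x$ and $y$. Then twist by the
sign character, which changes $c$ into $-c$. The result is the map $\hat\D'$ for the
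family of $\phi_{30,3}$.
\end{proof}

It follows that $\hat\theta\hat\D^{-1}$ preserves the filtration of $M(V)$, and induces
an operator $D_\theta$ on each $\G_j$. We can read it from \eqref{lead}. If $\theta$
has degree $m$ in $y$, then $D_\theta$ is multiplication by $\phi_\theta/\phi_\D$. If
$\theta$ has degree $m+1$ in $y$, then
\begin{equation}\label{D}
D_\theta=\xi+\psi_1(z)+\phi_\D^{-1}\hat\tau\hat\D'^{-1},\qquad
\xi=\phi_\D^{-1}\phi_\theta(z,\partial_z),
\end{equation}
where $\psi_1$ is a rational function and $\xi$ is an $N$-invariant rational vector
field on $\fz$.

\subsection{Freeness}
By Lemma \ref{springer}(ii), $\G_j$ is a $B$-module when $W=W(E_8)$. Proposition
\ref{loc} and faithful flatness give the same conclusion for every $W$. That
proposition then identifies the completions at $z_0$ of $\G_j(W)$ and $\G_j(W'')$, as
modules over the completion of $B$.

In series 1--7 there is more structure. The polynomial ring $Y=\CC[y']^{W'}$ acts on
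$M(V')$ by Dunkl operators, and this makes $Y_j$ dual to $M_j$. Put
$$R_j=\{g\in Y_j\otimes\CC(\fz):\ g\,\G_j\subset\G_0\}={\rm Hom}_B(\G_j,\G_0).$$

\begin{proposition}\label{free}
For every $W$, the $B$-modules $\G_j$ are free. In series $1$--$7$ we also have
$R_iR_j\subset R_{i+j}$, and the $B$-modules
$U_j=R_j/\sum_{0<i<j}R_iR_{j-i}$, $j>0$, are free.
\end{proposition}

\begin{proof}
Call $W$ \emph{good} if these assertions hold. They are local on $\fz/N$, and since
everything is graded it is enough to test them at the origin. By Proposition
\ref{loc}, they hold at the image of $z_0$ if and only if the stabilizer of $z_0$ is
good. So it suffices to prove that $W(E_8)$ is good. Clearly $W'$ is good.

\emph{Moving away from the origin.} Suppose that the largest degree $h$ of $N$ is
attained by a single basic invariant $g_h$. Suppose also that there is a $\theta$ of
bidegree $(b+1-h,m+1)$ with $\phi_\theta\ne0$. Then the vector field $\xi$ in \eqref{D}
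is nonzero, of degree $-h$. For $g\in B$, multiplication by $\xi(g)=[D_\theta,g]$
preserves the $\G_j$. Hence $\xi(g)$ is integral over $B$, and so lies in $B$. For
degree reasons, $\xi$ is then a nonzero multiple of $\partial/\partial g_h$, which is
K.~Saito's primitive derivation.

The operator $D_\theta$ lowers degrees, so $\exp(sD_\theta)$ is an automorphism of
$\G_j$. It covers a translation of $\fz/N$ along the $g_h$-axis.

In series 1--7, write $\tau=\sum x'_i\tau_i(z,y')$. An element $g\in Y$ commutes with
$\hat\D'$, and $[g,\hat\tau]=\sum\tau_i\,\partial g/\partial y'_i$. This is an
anti-invariant polynomial in $y'$, hence a multiple of $\D'$. Therefore
${\rm ad}\,D_\theta$ is a derivation of $Y\otimes\CC(\fz)$. It preserves each $R_j$ and
is locally nilpotent there, so its exponential respects products.

Thus the assertions hold at the origin if they hold at any point of the $g_h$-axis.
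Such a point is the image of an eigenvector $v$, with eigenvalue $e^{2\pi i/h}$, of a
Coxeter element $w$ of the factor of $N$ to which $g_h$ belongs. We conclude that
\emph{$W$ is good if the stabilizer $W_v$ is good.}

\emph{Small groups.} First let $(W',W)$ be $(A_1,A_2)$, $(A_3,A_4)$ or $(D_5,E_6)$. Then
$\fz$ is a line, $N=1$ and $h=1$. The representation $V$ is the reflection
representation or $\phi_{20,2}$, so it occurs in degree $b+1$. Hence $V^\vee$ occurs in
degree $m+1$, and Lemma \ref{springer}(i) provides $\theta$. As $W_v=W'$, these groups
are good. The pair $(2A_1,2A_2)$ is a product of two such pairs, so it is good too.

Next let $(W',W)=(A_2+2A_1,E_6)$. Then $N$ has degrees $1,2$ and $(b,m)=(11,5)$. The
orbit $A_3$, with the representations $\phi_{81,10}$ and $\phi_{81,6}$, provides
$\theta$. In the coordinates of \S3.2, the root hyperplanes of $\fz$ are given by $z$,
$\lambda_1\pm z$, $\lambda_1\pm3z$, and $v$ spans the line $\lambda_1=0$. So again
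$W_v=W'$.

\emph{The group $W(E_8)$.} By \eqref{plus} and Lemma \ref{springer}(i), the orbit
$\cO^+$ provides $\theta$. A root that vanishes on $v$ also vanishes on the Galois
conjugates of $v$. Its projection to $\fz$ therefore lies in the sum $\fz_1$ of the
eigenspaces of $w$ whose eigenvalues are not primitive $h$-th roots of unity.
\begin{itemize}
\item In series 5 and 7--10 we have $\fz_1=0$, so $W_v=W'$.
\item In series 1, 4 and 6, $\fz_1$ is a line. Since $v$ has trivial stabilizer in $N$,
the group $W_v$ is either $W'$ or of type $A_2$, $A_4$, $E_6$ respectively.
\item In series 2, in the usual coordinates for $B_6$, the plane $\fz_1$ consists of the
vectors $(s,t,-s,-t,s,t)$. The restricted roots in it are two orthogonal pairs of spin
weights, and $W_v$ has type $2A_2$.
\item In series 3, $\fz_1$ is spanned by $\lambda_1$ and $z$, and $W_v$ has type $E_6$.
\end{itemize}
All these groups are good.
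\end{proof}

In series 1--7, lift homogeneous bases of the $U_j$ to $R=\bigoplus R_j$. We obtain $r$
generators of $R$ over $B$. They are algebraically independent, since they generate
$Y\otimes\CC(\fz)$ over $\CC(\fz)$. Suppose that, as operators, they lower degrees by
$\ell_1,\dots,\ell_r$. Since $\G_j={\rm Hom}_B(R_j,\G_0)$, we get
\begin{equation}\label{hook}
\frac{f_V(q)}{|W|_q}=\frac{q^{b(V)}}{|N|_q}\prod_{i=1}^r\frac1{1-q^{\ell_i}}.
\end{equation}

\section{Dependence on the parameter}

\subsection{Counting hyperplanes}
Consider one of the free modules $\G_j$ or $U_j$ for $W=W_a$. It lies in
$X\otimes\CC(\fz_a)$, where $X$ is $M_j$ or $(Y_+/Y_+^2)_j$ respectively. The space $X$
does not depend on $a$. By Galois descent, a basis of the module over $B$ is also a
basis of the $\CC[\fz_a]$-module $L_a$ that it spans.

Being free, $L_a$ is the intersection of its localizations at the primes of height one.
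These are given by Proposition \ref{loc}. Away from the root hyperplanes they are
spanned by $X$. Along a root hyperplane $\beta=0$, the localization is that of a graded
$\CC[\beta]$-module. It is therefore spanned by
$$\sum_nX_n^\beta\,\beta^n,$$
for an increasing filtration $X^\beta_\bullet$ of $X$. This is the kind of description
used by Klyachko for toric vector bundles.

Let $\Sigma_\beta\supset\Sigma'$ be the system of roots that vanish on the hyperplane.
The filtration depends only on the \emph{type} of $\beta$, by which we mean the class of
$\Sigma_\beta$ up to isometries that fix $\Sigma'$ pointwise.

If $\Sigma_\beta=\Sigma'\times A_1$, the corresponding representation is
$V'\otimes{\rm sgn}$. Such a hyperplane multiplies $\G_j$ by $\beta$ and has no effect
on $U_j$. These hyperplanes account for the shift $\nu_a$, and from now on we discard
them.

\begin{proposition}\label{count}
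The number of hyperplanes of any other type belongs to $\ZZ+\ZZ k$.
\end{proposition}

\begin{proof}
A root of $E_8$ that is not orthogonal to $E_6$ lies either in $E_6$, or in exactly one
of the three systems $E_7$ that contain $E_6$. Now $\Sigma_\beta$ is spanned by
$\Sigma'$ and such a root, so the same alternative holds for $\Sigma_\beta$. The three
systems $E_7$ are permuted by the Weyl group of $A_2=E_6^\perp$, which preserves types.
So the numbers for $k=1,2,4$ have the form $n$, $n+n'$, $n+3n'$.
\end{proof}

Say that $X$ is \emph{uniform} if the $L_a$ have homogeneous bases whose degrees are
given by elements of $\ZZ+\ZZ k$ independent of $a$. Group the hyperplanes into classes
$\gamma$, each with a fixed filtration $X^\gamma_\bullet$. Let
$P_\gamma\in\CC[\fz_a]$ be the product of the equations of the class $\gamma$.

\begin{proposition}\label{unif}
The space $X$ is uniform in each of the following cases.

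{\rm(i)} There are at most two types, or $\dim X=1$.

{\rm(ii)} There are a polynomial ring $C$ graded by $\ZZ+\ZZ k$, homogeneous elements
$\tilde P_\gamma\in C$, and graded homomorphisms $C\to\CC[\fz_a]$ sending
$\tilde P_\gamma$ to $P_\gamma$. Moreover, for one value of $a$, the variables of $C$
go to a regular sequence of forms of positive degree.
\end{proposition}

\begin{proof}
(i) Take the types as classes. There is a basis of $X$ adapted to all the filtrations.
Multiplying each basis vector by the appropriate powers of the $P_\gamma$ gives a basis
of $L_a$. Now use Proposition \ref{count}.

(ii) Let $C_\gamma$ be obtained from $C$ by inverting the $\tilde P_{\gamma'}$ for
$\gamma'\ne\gamma$. Put
$$\tilde L=\bigcap_\gamma\ \sum_nX^\gamma_n\,\tilde P_\gamma^{\,n}\,C_\gamma.$$
This is a finitely generated $C$-module, graded by $\ZZ+\ZZ k$. For the given value of
$a$, the ring $\CC[\fz_a]$ is faithfully flat over $C$, and so
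$\tilde L\otimes_C\CC[\fz_a]=L_a$. Hence $\tilde L$ is free, with a homogeneous basis.
For any $a$, the image of this basis spans a free module that agrees with $L_a$ in
codimension one. The two modules are therefore equal.
\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}}
In series 8--10 we must show that the $M_j$ are uniform. In series 1--7 it suffices to
treat $M_0$ and the $(Y_+/Y_+^2)_j$. Indeed, the $\ell_i$ in \eqref{hook} are then
affine, and the monomials in the generators of $R$ index a basis of $\G$. The
statements about unipotent characters follow by Fourier transform.

If $W'$ is $A_1$ or $E_6$, there is one type, namely $A_2$ or $E_7$. If $W'=A_3$, the
types are $A_4$ and $D_4$. If $W'=D_5$, they are $D_6$ and $E_6$. In these cases
Proposition \ref{unif}(i) applies.

In the remaining cases $\Sigma'\subset D_5$. Up to sign, the roots that are neither in
$D_5$ nor orthogonal to it are
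\begin{align*}
&(\text{half-spin weight})+\lambda_i,&&1\le i\le k,\\
&(\text{vector weight})+\lambda_1+\lambda_j,&&2\le j\le k.
\end{align*}
Here the $\lambda_i$ span the orthogonal of $D_5$. They are independent if $k\le2$, and
have sum zero if $k=4$. Put
$$p(u)=\prod_{i=1}^k(u+\lambda_i),\qquad\Pi=\prod_{j=2}^k(\lambda_1+\lambda_j).$$
For $k=1,2,4$ one has $p(u)-p(-u)=2u\Pi$. The Weyl group of $D_5^\perp$ permutes the
$\lambda_i$ and preserves types, so each class below consists of hyperplanes of one
type.

\medskip\noindent\emph{The case $W'=D_4$.} The fixed line of $W'$ in $D_5$ consists of
the vectors $(2z,0,0,0,0)$. The $P_\gamma$ are $z$, $\Pi$ and $p(\pm z)=s\pm z\Pi$. Take
$C=\CC[z,\Pi,s]$, with degrees $1,k-1,k$. These forms are a regular sequence for $k=4$.

\medskip\noindent\emph{The case $W'=2A_1$.} The fixed space in $D_5$ consists of the
vectors $(2z_1,2z_2,2z_3,0,0)$. There are three types. The first, $A_3$, gives
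$P_0=z_1z_2z_3\Pi$. The other two give the products $P_\pm$ of the
$p(\pm z_1\pm z_2\pm z_3)$, with an even or an odd number of minus signs. The
difference $P_+-P_-$ vanishes where $z_i=0$ and where $\Pi=0$. So we can write
$P_\pm=s\pm tP_0$. Take $C=\CC[s,t,P_0]$, with degrees $4k,3k-2,k+2$. For $k=1$, $t$ is
a nonzero multiple of $\lambda_1$, and $s=(z_1^2-z_2^2)^2$ on $\lambda_1=z_3=0$. By
symmetry in the $z_i$, the sequence is regular.

\medskip\noindent\emph{The case $W'=A_2+2A_1$.} The fixed line in $D_5$ consists of the
vectors $(2z,2z,2z,0,0)$. The spaces $M_0$ and $Y_3$ are lines, so only $Y_2$ needs
attention.

The hyperplanes $\lambda_1+\lambda_j\pm2z$ have type $A_3+2A_1$. We claim that they have
no effect on $U_2$. For the pair $(A_2,A_3)$, $V$ is the reflection representation, and
\eqref{hook} gives $\{\ell_1,\ell_2\}=\{2,4\}$. The cubic invariant in the Dunkl
operators preserves $M(V)$, and by \eqref{dunkl} it acts on $\G$ through its restriction
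to $\ft'$. So $Y_3\subset R_3$, and the generator of $U_3$ lowers degrees by at least
$3$. The generator of $U_2$ therefore lowers degrees by $2$, which proves the claim.

The other $P_\gamma$ are
$$z,\qquad\Pi,\qquad p(\pm z)=s\pm z\Pi,\qquad p(\pm3z)=s+z^2t\pm3z\Pi.$$
Take $C=\CC[z,\Pi,s,t]$, with degrees $1,k-1,k,k-2$. (For $k=1$, the image of $t$ is
zero.) For $k=4$, the vanishing of these four forms forces $z=0$ and $p(u)=u^4$, so they
are a regular sequence.

In all three cases Proposition \ref{unif}(ii) applies. \qed

\section{Closed formulas and the case of $\ff_4$}

\subsection{The twenty-three series}
Put $[x]=1-q^x$ and $\{x\}=1+q^x$. We denote cyclotomic polynomials by $\Phi_d$.

\begin{proposition}\label{list}
For $a=2,4,8$, every unipotent character of $\cF_a$ has degree
$q^{b_a}|W_a|_q\big/\bigl(|N_a|_q\,H\bigr)$, where $H$ is the polynomial in $q$ and
$q^k$ listed below.
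\end{proposition}

\noindent Series 1--7:
$$\begin{array}{ll@{\qquad}ll}
A_1&[6k+6]&D_4&[2][6][k+4][2k+4]\\
2A_1&[4k+2][5k+4]&D_5&[2][4][6][k+8][2k+4]\\
A_2{+}2A_1&[k+2][2k+2][2k+4][4k+2]&E_6&[2][6][8][12][k+4][k+8]\\
A_3&[2][k+4][4k+4]
\end{array}$$

\noindent Series 8 is given by the next list with $(x,y)=(k+2,2k+2)$. For series 10, take
$(x,y)=(3,k+3)$ and multiply by $[2][k+2]$.
$$\begin{array}{ll}
(1,1)&2[x-1][y-1]\,[1][x+y-1]\,\{x\}\{y\}\\
(1,\varepsilon)&2[x-1][y-1]\,\{1\}\{x+y-1\}\,[x][y]\\
(g_2,1)&2\{x-1\}\{y-1\}\,[1][x+y-1]\,[x][y]\\
(g_2,\varepsilon)&2\{x-1\}\{y-1\}\,\{1\}\{x+y-1\}\,\{x\}\{y\}
\end{array}$$

\noindent Series 9:
$$\begin{array}{ll}
(1,1)&6[k]^2[k+2]^2[1]^2\{k+1\}^2\,\Phi_6(q)\Phi_3(q^{k+1})\\
(1,\varepsilon)&6[k]^2[k+2]^2\{1\}^2[k+1]^2\,\Phi_3(q)\Phi_6(q^{k+1})\\
(1,r)&3[2]^2[2k+2]^2[k]^2\,\Phi_3(q^{k+2})\\
(g_2,1)&2[2k][2k+4][1][3][k+1][3k+3]\\
(g_2,\varepsilon)&2[2k][2k+4]\{1\}\{3\}\{k+1\}\{3k+3\}\\
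(g_3,1)&3[2]^2[2k+2]^2[k+2]^2\,\Phi_3(q^k)\\
(g_3,\theta^{\pm1})&3\,\Phi_3(q^2)\Phi_3(q^{2k+2})\Phi_3(q^k)\Phi_3(q^{k+2})
\end{array}$$

\begin{proof}
Factor each expression into cyclotomic polynomials for $k=1,2,4$, and compare with
\cite[\S13.9]{Ca}.
\end{proof}

Sixteen of these series appear in \cite[\S2.5]{LMW}, in another form. For series 1, 2,
4, 5 and 8, the formulas also hold for $\mathfrak{so}_8$, with $k=0$.

\subsection{Three values of the parameter}
If one allows denominators and an unlimited number of factors, then the existence of a
uniform product can be proved without the tables in all fourteen series. The argument
is of a kind familiar in discrete tomography.

\begin{proposition}\label{three}
Let $f_2,f_4,f_8$ be products of cyclotomic polynomials, with the same order of
vanishing at $q=1$, and suppose that $\deg f_a$ is affine in $a$. Then
$f_a=\prod(q^{\ell_i(a)}-1)^{\pm1}$, for some affine functions $\ell_i$ that take
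positive rational values at $2,4,8$.
\end{proposition}

\begin{proof}
Consider the abelian group generated by symbols $\langle x\rangle_a$, for $x$ positive
rational, with the relations
$\langle x\rangle_2+\langle(2x+z)/3\rangle_4+\langle z\rangle_8=0$. Write
$f_a=\prod_x(q^x-1)^{n_{a,x}}$. We must show that $\sum n_{a,x}\langle x\rangle_a=0$.
The relations for $(x+t,z)$ and $(x,z+2t)$ give
$$\langle x+t\rangle_2-\langle x\rangle_2=\langle z+2t\rangle_8-\langle z\rangle_8.$$
So this difference is an additive function $\mu(t)$ of $t$ alone. For some constants
$c_2,c_8$ we then have
$$\langle x\rangle_2=c_2+\mu(x),\quad\langle x\rangle_8=c_8+\mu(x/2),\quad
\langle x\rangle_4=-c_2-c_8-\mu(3x/2).$$
The sum equals $\mu(\deg f_2-\frac32\deg f_4+\frac12\deg f_8)=0$.
\end{proof}

The degree of a principal series character of $\cF_a$ has the form $Cq^{b_a}f_a$. Here
$C$ depends only on the label, and $f_a$ is a product of cyclotomic polynomials with
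$f_a(1)\ne0$. Moreover $\deg f_a=\frac12\dim\cO_a-m$, where $\cO_a$ is the special
orbit. So the proposition applies. It gives neither the positivity in Theorem \ref{A}
nor the number of factors in Theorem \ref{B}.

\subsection{The case $a=1$}
A fourth value of $a$ imposes a quadratic condition, and $\ff_4$ always violates it.

\begin{proposition}\label{f4}
Let $\cO_a$ be the series of a nonzero nilpotent orbit of $\ff_4$. Let $\rho_a$ be the
unipotent character attached to $\cO_a$ and the trivial local system. There is no
formula
$$\deg\rho_a=C_a\,q^{n_a}\prod_i(q^{\ell_i(a)}-1)^{\pm1}$$
with affine $\ell_i$ that holds for $a=1,2,4,8$, whatever the constants $C_a$ and $n_a$.
\end{proposition}

\begin{proof}
Let $\sigma_a$ be the second derivative at $t=0$ of $12\log\deg\rho_a$, where $q=e^t$.
Such a formula would give $\sigma_a=\sum\pm\ell_i(a)^2$, which is quadratic in $a$.
Hence $\sigma_1$ would equal $\sigma^*=(14\sigma_2-7\sigma_4+\sigma_8)/8$. The values
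computed from \cite[\S13.9]{Ca} are as follows, with the orbits labelled as in $\ff_4$.
$$\begin{array}{lrr|lrr|lrr}
&\sigma_1&\sigma^*&&\sigma_1&\sigma^*&&\sigma_1&\sigma^*\\ \hline
A_1&156&63&A_2+\tilde A_1&210&124&B_3&168&96\\
\tilde A_1&102&91&B_2&184&114&C_3&168&91\\
A_1+\tilde A_1&160&126&\tilde A_2+A_1&208&144&F_4(a_2)&160&69\\
A_2&168&108&C_3(a_1)&180&126&F_4(a_1)&102&31\\
\tilde A_2&168&111&F_4(a_3)&172&114&F_4&0&-156
\end{array}$$
In every case $\sigma_1>\sigma^*$.
\end{proof}

\end{document}
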